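# Exact projected entangled pair ground states with arbitrary fragile topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which phases of gapped band insulators contain an exact projected entangled pair state (PEPS). In any dimension and for any magnetic space group, they are precisely the phases whose occupied bands are atomic or fragile. Each such phase contains a dense set of Gaussian PEPS, which are unique ground states of gapped finite-range Hamiltonians with flat occupied bands. In all other phases, including axion and helical higher-order insulators, no band insulator is a PEPS of bounded bond dimension, even with non-Gaussian tensors. For Euler topology, we give three-band PEPS for every Euler class $\chi$ and prove that the minimal bond dimension scales as $\log D=\Theta(\sqrt{|\chi|})$. The classification extends to the interacting states generated from band insulators by shallow circuits.

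## Introduction

Projected entangled pair states (PEPS) describe many-body wave functions by local tensors [1,2]. Which topological phases they capture exactly is a subtle question, even for free fermions. Gaussian PEPS with a non-zero Chern number have no gapped finite-range quadratic parent Hamiltonian [3,4]. Read extended this obstruction to the strong invariants of all ten Altland-Zirnbauer classes above one dimension [5]. These theorems assume no spatial symmetry other than translations.

Crystalline symmetries create further phases. Wahl, Jankowski, Bouhon, Chaudhary and Slager found a gapped PEPS on the kagome lattice with Euler class $\chi=1$ [6]. Its topology is fragile, meaning that the Wannier obstruction disappears when suitable atomic bands are added [7,8]. Călugăru *et al.* realized the fragile topologies that are diagnosed by symmetry eigenvalues as flat bands of bipartite lattices [9], and Masaoka *et al.* gave a frustration-free fragile model [10]. Li *et al.* wrote filled bipartite flat bands as tensor networks, and reached stable crystalline topology at the price of a band touching [11]. That gapped flat bands are at most fragile is widely expected, and is stated for example in Ref. [11]. We know of no proof that covers crystalline invariants.

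Two recent works address the expressivity of PEPS directly. Tam, Musk and Dai showed that a Rényi-0 area law is equivalent to an exact Gaussian PEPS for two-dimensional two-band insulators and single-band superconductors, and found the optimal bond dimension there [12]. Cirac and Trivedi approximated gapped Gaussian ground states with a bond dimension polynomial in the system size [13].

Here we give a necessary and sufficient topological criterion for a phase of band insulators to contain an exact PEPS. It holds for any number of bands and does not rely on symmetry eigenvalues. The existence part adds no physical orbitals, so it reaches all values of unstable invariants such as the Euler class. The obstruction combines an entanglement argument with Moody's induction theorem in algebraic $K$-theory [14]. We also determine how the bond dimension must grow with the Euler class.

## Results

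### Atomic, fragile and stable topology

Let $\Gamma$ be a magnetic space group in $d$ dimensions, or its double group for spinful fermions. Its unitary translations form a normal subgroup $\Lambda\cong\mathbb Z^d$ of finite index. A *band representation* is a $\Gamma$-symmetric set of orbitals, finitely many per unit cell [15]. Equivalently, it is a finite sum of (co)representations induced from finite subgroups of $\Gamma$. We use the same symbol for its Bloch bundle over the Brillouin zone (BZ). In the periodic gauge, a translation-invariant operator has finite range exactly when it is a Laurent polynomial in $z_j=e^{ik_j}$.

The physical orbitals form a band representation $V$. An *insulator* is an orthogonal projector $P(\mathbf k)$ on $V$ that commutes with $\Gamma$ and is real-analytic in $\mathbf k$. Every gapped symmetric Bloch Hamiltonian with exponentially decaying hopping gives one. The range of $P$ is the occupied bundle $E$. We call $P$ *stably atomic* if

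$$E\oplus B_1\cong B_2 \tag{1}$$

for some band representations $B_1,B_2$, with an isomorphism that is continuous in $\mathbf k$ and commutes with $\Gamma$. The bands are *atomic* if $B_1=0$ is possible, and *fragile* if $B_1\neq0$ is needed. If Eq. (1) has no solution, their topology is *stable*.

Two insulators on $V$ are in the same *phase* if a continuous path of insulators joins them. If $\|P-P'\|<1$ for all $\mathbf k$, then

$$T_t=(1-t)\mathbb 1+tP',\qquad 0\le t\le1, \tag{2}$$

is injective on $E$, because $T_tv-v=t(P'-P)v$ for $v\in E$. The bundles $T_tE$ therefore join $E$ to $E'$, and $T_1$ is an isomorphism between them. Hence nearby insulators lie in the same phase, and Eq. (1) is a property of the whole phase.

Let $|\Psi_P\rangle$ be the Slater determinant of $P$ on a periodic system of $L^d$ cells. We call $P$ an *exact PEPS* of bond dimension $D$ if, for infinitely many $L$, $|\Psi_P\rangle$ is a fermionic PEPS with one tensor per cell and hypercubic bonds of dimension at most $D$. The tensors need not be Gaussian or symmetric, and they may depend on the cell and on $L$.

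Finally, $P$ is *rational* if $qP$ has finite range for a scalar Laurent polynomial $q$ without zeros in the BZ. Replacing $q$ by $\prod_{g\in\Gamma/\Lambda}|q(g\mathbf k)|^2$, we always take $q$ positive and symmetric.

### The construction

Take two band representations $B_1,B_2$ and two symmetric maps

$$X(\mathbf k):B_2\to V,\qquad Y(\mathbf k):B_2\to B_1 .$$

We call the pair *admissible* if, at every $\mathbf k$, $Y$ is surjective and $X$ is injective on $\ker Y$. The bundle $X(\ker Y)$ then has the projector

$$P_{X,Y}=Z\,(Z^\dagger Z+Y^\dagger Y)^{-1}Z^\dagger,\qquad Z=X\left[\mathbb 1-Y^\dagger(YY^\dagger)^{-1}Y\right]. \tag{3}$$

Indeed, the square bracket projects on $\ker Y$, and $Z^\dagger Z+Y^\dagger Y$ is invertible and block diagonal with respect to $\ker Y$ and its complement. Admissibility is an open condition, and $P_{X,Y}$ depends continuously on the pair.

Now let $X$ and $Y$ have finite range, so that $P_{X,Y}$ is rational. Let $a_i^\dagger$ create the physical orbitals, and introduce virtual fermions $b_j^\dagger$ on the orbitals of $B_1$. We define

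$$|\psi_{X,Y}\rangle=\langle 1_b|\prod_{\beta\in B_2}w_\beta^\dagger\,|0\rangle,\qquad w_\beta^\dagger=\sum_iX_{i\beta}\,a_i^\dagger+\sum_jY_{j\beta}\,b_j^\dagger , \tag{4}$$

where $\langle 1_b|$ projects on all virtual orbitals being filled.

We first show that, for every $L$, this is a non-zero multiple of the Slater determinant of $P_{X,Y}$. A change of basis in $B_2$ multiplies the product by a non-zero determinant. Choose a basis made of vectors $u_l$ spanning $\ker Y$ and vectors $v_j$ that $Y$ maps to the $j$th virtual orbital. The product becomes

$$\prod_l a^\dagger(Xu_l)\prod_j\left[b_j^\dagger+a^\dagger(Xv_j)\right].$$

Only the term containing every $b_j^\dagger$ survives the projection. What remains is $\pm\prod_l a^\dagger(Xu_l)|0\rangle$, and the $Xu_l$ are a basis of the occupied space.

Next, we show that Eq. (4) is a Gaussian PEPS. Join the finitely many cells supporting an operator $w^\dagger$ by a tree of lattice bonds, and write $w^\dagger=\sum_xw^\dagger_x$ as a sum over the cells of the tree. With Grassmann variables,

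$$w^\dagger=\pm\int\prod_xd\eta_x\prod_{\langle xy\rangle}d\bar\eta_{xy}\,\exp\Big[\sum_{\langle xy\rangle}\bar\eta_{xy}(\eta_x-\eta_y)+\sum_x\eta_xw_x^\dagger\Big], \tag{5}$$

since the $\bar\eta$ integrals set all $\eta_x$ equal. This is a Gaussian network with one mode per bond, as in the $W$-state decomposition of Ref. [6]. We choose the trees in a translation-invariant way and note that $\langle 1_b|$ acts within cells. If the trees belonging to one unit cell contain $N_j$ bonds in direction $j$, the bond dimension in that direction is $2^{N_j}$.

The case $X=\mathbb 1$ is the bipartite construction of Refs. [9,11], and it includes the kagome state of Ref. [6]. For an admissible pair it forces the empty bands to be atomic. A general $X$ removes this restriction, so the occupied and empty bands can both be fragile.

Every rational $P$ has a symmetric finite-range parent Hamiltonian,

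$$H(\mathbf k)=q^2(\mathbb 1-P)-\mu,\qquad 0<\mu<\min_{\mathbf k}q^2. \tag{6}$$

Its occupied bands are exactly flat, and $|\Psi_P\rangle$ is its unique gapped ground state. There is also a frustration-free parent of the form studied in Ref. [10]. Let $c_i^\dagger$ and $f_i^\dagger$ create the compactly supported states obtained by applying $q(\mathbb 1-P)$ and $qP$ to orbital $i$. Every term of $\sum_i(c_i^\dagger c_i+f_if_i^\dagger)$ annihilates $|\Psi_P\rangle$, and its Bloch Hamiltonian $q^2(\mathbb 1-2P)$ is gapped.

### Classification of exact PEPS

**Result 1 (states).** *For an insulator $P$, the following are equivalent:*

1. *$P$ is an exact PEPS.*
2. *$P$ is rational.*
3. *$E(\mathbf k)$ is the kernel, at every $\mathbf k$, of a finite-range Bloch Hamiltonian.*
4. *$P=P_{X,Y}$ for an admissible pair of finite range.*

**Result 2 (phases).** *A phase contains an exact PEPS if and only if it is atomic or fragile. In that case, every insulator in the phase is a limit, uniformly in $\mathbf k$, of exact PEPS in the phase. Any two exact PEPS in the phase are joined by a path of exact PEPS of bounded bond dimension.*

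Result 1 carries the equivalence found in Ref. [12] for two bands in two dimensions over to all gapped insulators, though without an optimal bond dimension. Both results rest on two statements proved in the Methods:

- **(A)** An exact PEPS is rational.
- **(B)** A rational insulator is stably atomic.

The third ingredient is an approximation step, which is a symmetric version of a standard argument in real algebraic geometry [16]. Suppose that Eq. (1) holds. The isomorphism $B_2\to E\oplus B_1$ has two components $(X_0,Y_0)$, which form a continuous admissible pair with $P_{X_0,Y_0}=P$. By Fejér's theorem, we can approximate both uniformly by Laurent polynomials. We then replace each approximant by its average,

$$X\;\to\;\frac1{|\Gamma/\Lambda|}\sum_{g\in\Gamma/\Lambda}gXg^{-1}.$$

This restores the symmetry, keeps the range finite and does not increase the error. For small errors, $(X,Y)$ is admissible and $P_{X,Y}$ is as close to $P$ as we wish. Since $PX_0=X_0$, the pair $(PX,Y)$ is admissible too.

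We now prove Result 1. Statement (A) is $1\Rightarrow2$, and the previous section gives $4\Rightarrow1$. For $2\Rightarrow4$, statement (B) lets us apply the approximation step. The pair $(qPX,Y)$ is then admissible and has finite range. Its bundle lies in $E$ and has the same rank, so it equals $E$. For $2\Rightarrow3$, take $q^2(\mathbb 1-P)$. For $3\Rightarrow2$, write the characteristic polynomial of the Hamiltonian as $\lambda^rg(\lambda)$, where $r$ is the rank of $E$. The coefficients of $g$ are Laurent polynomials, $g(0)$ has no zeros in the BZ, and $P=g(H)/g(0)$.

For Result 2, necessity follows from (A) and (B). Sufficiency and density follow from the approximation step and Eq. (2). To connect two exact PEPS, subdivide a path between them and approximate the intermediate points. This gives a finite chain of exact PEPS with consecutive distances below one. For consecutive members $P=P_{X,Y}$ and $P'$, with $q'$ the denominator of $P'$, the pairs $(q'T_tX,Y)$ are admissible and have bounded range. They interpolate between $P$ and $P'$, which completes the proof.

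### Allowed and excluded phases

Suppose that the only symmetry besides translations is $\mathcal C_2\mathcal T$ in two dimensions, or spinless $\mathcal{PT}$ in three. Then *every* phase contains exact PEPS. In this setting, symmetric bundles are real vector bundles [8]. Orbitals at the symmetry centers give all real line bundles $\mathcal L_x$, labeled by $x\in H^1(T^d;\mathbb Z_2)$. Adding one of them cancels the first Stiefel-Whitney class of $E$. The sums $\mathcal L_x\oplus \mathcal L_y\oplus \mathcal L_{x+y}$ have $w_1=0$ and $w_2=xy$. Such products span $H^2(T^d;\mathbb Z_2)$, so we can cancel $w_2$ as well. For $d\le3$, a real bundle with $w_1=w_2=0$ is stably trivial, which gives Eq. (1).

In the other direction, a non-trivial symmetry indicator [17] is incompatible with Eq. (1) and so excludes exact PEPS. For example, let $\Gamma$ be generated by translations and inversion in three dimensions, and count the odd-parity occupied states at the eight invariant momenta [18]. An orbital at an inversion center contributes 0, 4 or 8, and a pair of orbitals exchanged by inversion contributes 8. Equation (1) thus requires a multiple of 4. The axion insulator

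$$H(\mathbf k)=\tau_x\sum_{j=1}^3\sigma_j\sin k_j+\tau_z\Big(2-\sum_{j=1}^3\cos k_j\Big),$$

with parity $\tau_z$, has 14 such states. Its phase therefore contains no exact PEPS.

This obstruction is invisible to Refs. [4,5], since all Chern numbers vanish and $E$ is trivial once inversion is forgotten. In fact, Result 2 with $\Gamma=\Lambda$ shows that exact PEPS come arbitrarily close to this insulator. All sufficiently close ones must break inversion.

With spinful time reversal imposed, the same count applies to Kramers pairs. It excludes two copies of the model, which form a helical higher-order insulator with trivial $\mathbb Z_2$ indices.

### Arbitrary Euler class

Consider two occupied $\mathcal C_2\mathcal T$-symmetric bands in two dimensions that form an orientable real bundle with Euler class $\chi\neq0$. Let $D_{\min}(\chi)$ be the smallest bond dimension of an exact PEPS of this kind, allowing any number of empty bands.

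**Result 3 (bond dimension).**

$$\sqrt{|\chi|/8}-\tfrac12\;\le\;\log_2D_{\min}(\chi)\;\le\;4\left\lceil\sqrt{|\chi|}\,\right\rceil . \tag{7}$$

The lower bound is proved in the Methods. For the upper bound we take $\chi>0$, since the sign is a choice of orientation. Set $s=\lceil\sqrt\chi\,\rceil$, $t=\lceil\chi/s\rceil\le s$ and $u=st-\chi$, so that $0\le u<s$. Define

$$\mathbf v_1=(s,u),\qquad\mathbf v_2=(1,t),\qquad\mathbf v_3=\mathbf v_1+\mathbf v_2 .$$

Place orbital $\alpha=1,2,3$ on the sites $\mathbf v_\alpha/2+\mathbb Z^2$, and let

$$|\psi_\chi\rangle=\prod_{\mathbf R\in\mathbb Z_L^2}A_{\mathbf R}\,|1\ldots1\rangle,\qquad A_{\mathbf R}=\sum_{\alpha=1}^3\left(a_{\alpha,\mathbf R+\mathbf v_\alpha/2}+a_{\alpha,\mathbf R-\mathbf v_\alpha/2}\right). \tag{8}$$

This state consists of $\chi$ interpenetrating copies of the kagome state, which the translations permute. In the real gauge, $\sum_{\mathbf R}A_{\mathbf R}^\dagger A_{\mathbf R}$ has the Bloch Hamiltonian $4\,\mathbf n\mathbf n^{\mathsf T}$, with $n_\alpha=\cos(\mathbf v_\alpha\cdot\mathbf k/2)$.

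This is the Hamiltonian of Ref. [6] composed with $\mathbf k\mapsto(\mathbf v_1\cdot\mathbf k,\mathbf v_2\cdot\mathbf k)$. The map covers the BZ $st-u=\chi$ times, so it multiplies the integral of the Euler curvature by $\chi$. The two flat bands thus have Euler class $\chi$. The gap is $\min 4|\mathbf n|^2=3$ for every $\chi$.

It remains to count bonds. All components of the $\mathbf v_\alpha$ are non-negative. The six sites of $A_{\mathbf 0}$ therefore lie in cells on two monotone lattice paths from $-\mathbf v_3/2$ to $\mathbf v_3/2$, one through $\pm\mathbf v_1/2$ and one through $\pm\mathbf v_2/2$. Each path has $s+1\le2s$ horizontal bonds and $u+t\le2s$ vertical bonds. Equation (5), which holds equally for annihilation operators, gives $\log_2D\le4s$.

### Interacting generalizations

As in Ref. [6], a symmetric finite-depth circuit $U$ turns $|\Psi_P\rangle$ into an interacting state, with gapped parent Hamiltonian $UHU^\dagger$. Both $U$ and $U^\dagger$ are tensor network operators with a bond dimension $D_U$ that is independent of $L$. Hence $U|\Psi_P\rangle$ is a PEPS of bounded bond dimension if and only if $|\Psi_P\rangle$ is, and the minimal bond dimensions differ by at most a factor $D_U$.

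Every atomic or fragile phase thus yields interacting exact PEPS, whereas no shallow circuit turns a stable topological insulator into one. The second conclusion relies on (A) holding for non-Gaussian tensors.

## Discussion

Among gapped band insulators, the boundary between fragile and stable topology is also the boundary of exact PEPS representability. By Result 1, the same boundary applies to isolated, degenerate flat bands of finite-range Hamiltonians. The band touchings in the crystalline models of Ref. [11] are therefore unavoidable. On the allowed side, fragile invariants still carry a cost: only $\chi$ modulo 2 survives the addition of trivial bands, yet the bond dimension diverges with $|\chi|$.

Our results do not cover superconductors, or interacting states that are not shallow-circuit images of band insulators. The optimal constant in Eq. (7) also remains open.

## Methods

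### Rational projectors from the Schmidt rank

We prove (A). Let $P$ be an exact PEPS of bond dimension $D$, and set $m=\lfloor\log_2D\rfloor$. Single out one direction, say $z=e^{ik_1}$, and expand $P=\sum_aP_a(\mathbf k_\perp)z^a$. By analyticity, $P_a$ decays exponentially in $|a|$, uniformly in $\mathbf k_\perp$.

*Step 1: the Hankel matrices $\mathcal H_\ell(\mathbf k_\perp)=(P_{i+j-1})_{i,j=1}^{\ell}$ have rank at most $m$.*

Cut out a slab of $\lfloor L/2\rfloor$ layers, with single-particle projector $S$. The cut crosses $2L^{d-1}$ bonds, so the Schmidt rank is at most $D^{2L^{d-1}}$. For a Slater determinant the Schmidt rank is $2^\nu$, where $\nu$ counts the eigenvalues of $G=SPS$ strictly between 0 and 1 [19]. Since $G-G^2=SP(\mathbb 1-S)PS$, the number $\nu$ is the rank of $(\mathbb 1-S)PS$. This matrix is block diagonal in $\mathbf k_\perp$, so

$$\frac1{L^{d-1}}\sum_{\mathbf k_\perp}\operatorname{rank}\left[(\mathbb 1-S)P(\mathbf k_\perp)S\right]\le2\log_2D. \tag{9}$$

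The matrix element of $P(\mathbf k_\perp)$ between layers $x$ and $y$ is $\sum_{n\in\mathbb Z}P_{y-x+nL}$. Fix $\ell$, and keep only the rows and columns within $\ell$ layers of the two faces of the slab. As $L\to\infty$, this submatrix converges uniformly to $\mathcal H_\ell\oplus\mathcal H_\ell^\dagger$.

Let $r$ be the maximal rank of $\mathcal H_\ell(\mathbf k_\perp)$, and let $\Delta(\mathbf k_\perp)$ be an $r\times r$ minor that does not vanish identically. On the open set $|\Delta|>\delta$, the rank in Eq. (9) is at least $2r$ for large $L$. The allowed momenta become equidistributed, so $r$ times the normalized measure of this set is at most $\log_2D$. Because $\Delta$ is analytic, this measure tends to one as $\delta\to0$. Hence $r\le m$.

*Step 2: rationality in one variable.*

This is Kronecker's classical argument. Fix $\mathbf k_\perp$. The columns of the infinite Hankel matrix span a space of dimension at most $m$, which is invariant under the shift that deletes the first block entry. By the Cayley-Hamilton theorem, there are numbers $p_0,\ldots,p_m$ with $p_m=1$ and

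$$\sum_{a=0}^mp_aP_{j+a}=0\qquad\text{for all }j\ge1 .$$

Put $h(z)=\sum_ap_az^{m-a}$ and $P_+=\sum_{a\ge1}P_az^a$. The recurrence says that $hP_+$ is a polynomial of degree at most $m$. On the unit circle $P=P_+^\dagger+P_0+P_+$, and therefore

$$|h|^2\ \text{ and }\ |h|^2P\ \text{ contain only the powers }z^{-m},\ldots,z^m. \tag{10}$$

The same holds in each lattice direction.

*Step 3: joint rationality.*

This is a form of Hurwitz's theorem on separately rational functions [20], which we prove by induction on $d$. Let $f$ be an entry of $P$. In each variable separately, it is a ratio of polynomials of degree at most $N=2m$. By induction, $f(\zeta,\cdot)$ lies in the field $K$ of rational functions of $\mathbf z_\perp$ for every $|\zeta|=1$. Consider the vectors

$$v(\zeta)=\big(\zeta^a,\ \zeta^af(\zeta,\cdot)\big)_{a=0}^N\in K^{2N+2}.$$

At each fixed $\mathbf k_\perp$, their components obey a non-trivial linear relation that is independent of $\zeta$. Every determinant formed from $2N+2$ of these vectors therefore vanishes identically, so they span a proper subspace over $K$. Take a non-zero covector annihilating this subspace and clear its denominators. This gives $\beta f=\alpha$ on the BZ, with polynomials $\alpha,\beta$ in all variables that are not both zero. In particular, $\beta\neq0$.

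*Step 4: the denominator has no zeros in the BZ.*

Take $\alpha$ and $\beta$ coprime. Since $f$ is analytic, $\beta f=\alpha$ holds in a complex neighborhood of the BZ. Suppose that an irreducible factor of $\beta$ vanished at a point of the BZ. Then $\alpha$ would vanish on an open piece of the corresponding irreducible hypersurface, so that factor would divide $\alpha$. This is a contradiction. Multiplying the denominators of all entries of $P$ proves (A).

### Topology of rational projectors

We prove (B). Resolving the module of compactly supported states is the strategy of Refs. [4,5]. Here we carry it out over a ring that contains the whole space group.

Let $\mathcal A$ be the ring of finite sums $\sum_{g\in\Gamma}c_g\,g$ with $c_g\in\mathbb C$, where $gc=cg$ for unitary $g$ and $gc=\bar cg$ for antiunitary $g$. It is a crossed product $\mathbb C*\Gamma$. It is free of finite rank over the Laurent polynomial ring $R=\mathbb C[\Lambda]$, and hence Noetherian. All modules below are finitely generated. We use the following theorem.

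*Moody's theorem [14].* Let $\Gamma$ be a finitely generated group with an abelian subgroup of finite index, and let $\mathcal S*\Gamma$ be a crossed product with a left Noetherian ring $\mathcal S$. Then the Grothendieck group $G_0(\mathcal S*\Gamma)$ of finitely generated modules is generated by the modules induced from $\mathcal S*F$, where $F$ runs over the finite subgroups of $\Gamma$.

A finite subgroup fixes a point in space, and its (co)representations can be made (anti)unitary. For $\mathcal S=\mathbb C$, the induced modules are therefore the spaces of compactly supported states of band representations. They are free over $R$.

*Step 1: projective modules are stably atomic.*

An $\mathcal A$-module $Q$ that is projective over $R$ is also projective over $\mathcal A$. Indeed, if $\sigma$ is an $R$-linear section of a surjection $\mathcal A^p\to Q$, the average of $g\sigma g^{-1}$ over $\Gamma/\Lambda$ is an $\mathcal A$-linear section. By Hilbert's syzygy theorem, $R$ has global dimension $d$. The $d$th syzygy in a free resolution over $\mathcal A$ is thus projective, and every module has a projective resolution of length at most $d$.

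By the resolution theorem [21], $G_0(\mathcal A)$ then coincides with the Grothendieck group $K_0(\mathcal A)$ of projective modules. For projective $Q$, Moody's theorem gives $[Q]=[B]-[B']$ in $K_0(\mathcal A)$, with band representations $B$ and $B'$. This means that

$$Q\oplus B'\oplus\mathcal A^p\cong B\oplus\mathcal A^p \tag{11}$$

for some $p$. The module $\mathcal A$ is itself a band representation, induced from the trivial subgroup.

*Step 2: resolving the occupied bands.*

Let $M$ be the $\mathcal A$-module of compactly supported occupied states. With $n$ orbitals per cell, $M$ is the kernel of the Laurent matrix $q(\mathbb 1-P)$ on $R^n$, so it is finitely generated. Choose a projective resolution over $\mathcal A$,

$$0\to Q_d\to\cdots\to Q_0\to M\to0. \tag{12}$$

For $\mathbf k$ in the BZ, let $\mathfrak m_{\mathbf k}\subset R$ be the ideal of polynomials vanishing at $\mathbf k$. Each $Q_j$ is the image of a symmetric idempotent Laurent matrix. Its fibers $Q_j(\mathbf k)=Q_j/\mathfrak m_{\mathbf k}Q_j$ therefore form a symmetric vector bundle, and module maps induce continuous symmetric bundle maps.

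Now localize Eq. (12) at $\mathfrak m_{\mathbf k}$, which preserves exactness. Since $q(\mathbf k)\neq0$, $P$ is an idempotent matrix over the local ring $R_{\mathbf k}$. The localization of $M$ is $PR_{\mathbf k}^n$, a projective module with fiber $E(\mathbf k)$. A bounded exact sequence of projective modules splits, so it stays exact on passing to fibers. We obtain an exact sequence of symmetric bundles,

$$0\to Q_d(\mathbf k)\to\cdots\to Q_0(\mathbf k)\to E(\mathbf k)\to0 .$$

Taking orthogonal complements in symmetric Hermitian metrics gives

$$E\oplus Q_1\oplus Q_3\oplus\cdots\;\cong\;Q_0\oplus Q_2\oplus\cdots .$$

By Eq. (11), adding band representations to both sides converts every $Q_j$ into a band representation. The result is Eq. (1). For spinful fermions, we finally keep the part of each side on which the $2\pi$ rotation acts as $-1$. This proves (B).

### Lower bound on the bond dimension

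We bound the Euler class by counting zeros of polynomials. Similar counts bound Chern numbers in terms of the hopping range [22]. Here the degrees are controlled by entanglement, through Eq. (10).

Take $[0,1)^2$ as the unit cell. The operation $\mathcal C_2\mathcal T$ about a suitable center in $\{0,\frac12\}^2$ either fixes a given site or exchanges it with another site of the same cell. Since $(\mathcal C_2\mathcal T)^2=1$, a change of basis within the cell makes each orbital $\alpha$ invariant about a center $\mathbf r_\alpha\in\{0,\frac12\}^2$. This leaves $D$ unchanged. The matrix

$$\tilde P_{\alpha\beta}(\mathbf k)=e^{i\mathbf k\cdot(\mathbf r_\beta-\mathbf r_\alpha)}P_{\alpha\beta}(\mathbf k)$$

is then real. It is periodic on the fourfold cover of the BZ with coordinates $\omega_j=e^{ik_j/2}$, where the occupied bundle has Euler number $4\chi$.

The sections $\tilde P\mathbf e$ with $\mathbf e\in\mathbb R^n$ span every fiber. By Sard's theorem, we can choose $\mathbf e$ such that $\tilde P\mathbf e$ has only non-degenerate zeros. Their signed count is $4\chi$, so there are at least $4|\chi|$ of them. Choose $\mathbf f_1,\mathbf f_2\in\mathbb R^n$ whose projections under $\tilde P$ are linearly independent at these finitely many points. Each of the points is then a common zero, with non-zero Jacobian, of

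$$F_i=\mathbf f_i^{\mathsf T}\tilde P\,\mathbf e,\qquad i=1,2 .$$

By (A) and its Step 4, $F_i=\alpha_i/\beta_i$ with coprime polynomials in $\omega_1,\omega_2$, and $\beta_i$ has no zeros at real momenta. By Eq. (10), at fixed $\omega_2$ the function $F_i$ is a ratio of Laurent polynomials in $\omega_1$ with exponents between $-(2m+1)$ and $2m+1$. For all but finitely many $\omega_2$, the polynomials $\alpha_i$ and $\beta_i$ remain coprime and keep their degrees in $\omega_1$. Hence $\alpha_i$ has degree at most $4m+2$ in $\omega_1$, and likewise in $\omega_2$.

Because the Jacobian is non-zero, the zeros of $\tilde P\mathbf e$ are isolated complex solutions of $\alpha_1=\alpha_2=0$. By Bézout's theorem on $\mathbb P^1\times\mathbb P^1$, two polynomials of degree at most $N$ in each variable have at most $2N^2$ isolated common zeros. Therefore $4|\chi|\le2(4m+2)^2$, which gives

$$|\chi|\le2\,(2\log_2D+1)^2 .$$

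This is the lower bound in Eq. (7).
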